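\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\SO}{\mathcal{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Gap}{DualityGap}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{On the efficiency of randomized Mirror Prox for polynomial
saddle point problems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Tal and Nemirovski showed that a convex-concave saddle point problem with
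polynomial cost function can be solved by Stochastic Mirror Prox using
averages of cheap sampled gradients, and they bounded the resulting duality
gap in expectation and with high probability. Their proof combines large
deviations of vector-valued martingales in regular normed spaces with the
general convergence theorem for Stochastic Mirror Prox. We give a short proof
which needs neither. On every run of the algorithm, the duality gap is at most
a constant plus a single scalar martingale with bounded increments, and both
estimates follow at once; the only result we quote is the Azuma--Hoeffding
inequality. The argument also gives a little more: averaging $k$ samples
reduces the effective noise level by a factor of order $\sqrt{k}$ whatever the
geometry of the domain, and the tail bound is purely sub-Gaussian.
\end{abstract}

\section{Introduction}
Our aim is to give a short, self-contained proof of the main result of Ben-Tal
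and Nemirovski \cite[Theorem 4.1]{BN}, an efficiency estimate for a
\emph{randomized} First Order method applied to the problem
\[
\min_{x\in X}\max_{y\in Y}\phi(x,y) \tag{SP}
\]
with a convex-concave \emph{polynomial} $\phi$. The background is as follows.
Mirror Prox \cite{DMP} solves smooth problems (SP) at the rate $O(1/t)$, but
needs two gradients of $\phi$ per step, and on large instances these are
expensive. For bilinear $\phi$, one has long known how to replace them with
cheap unbiased estimates \cite{GK,NJLS,SMP}. In \cite{BN} this is done for all
polynomials: independent random vectors are substituted into the multilinear
forms making up $\nabla\phi$, a batch of such estimates is averaged, and the
average is fed to Stochastic Mirror Prox (SMP) \cite{SMP}.

The proof in \cite{BN} has three parts. (i) The multilinear forms are bounded
through the variation of $\phi$. (ii) The dual norm of the error of a batch is
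shown to be sub-Gaussian. For this, the distance-generating function is
symmetrized by inf-convolution, the dual space is shown to be regular in the
sense of \cite{JN}, and the large deviation theorem of \cite{JN} is applied.
(iii) The outcome is inserted into the convergence theorem of \cite{SMP}, whose
tail bound requires a second round of concentration, for a martingale and for
a sum of squared norms of errors. Later techniques can shorten (ii). Rakhlin
and Sridharan \cite{RS} obtain tail bounds for norms of martingales from the
regret of Mirror Descent, and Pichugin et al.\ \cite[Lemma 2b]{Pich} run Mirror
Descent through a batch to bound the second moment of the norm of its error.
This route still estimates the norm of a batch error first and analyzes the
algorithm afterwards. It also pays a factor depending on the geometry, which is
the usual price of batching in non-Euclidean spaces (cf.\ \cite{DGSX}).

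We never estimate the norm of a batch error. Instead, we compare each step of
SMP with the prox-step that an exact gradient would have produced. Then the
errors enter only \emph{linearly}, and those incurred within a step are offset
by negative Bregman distances (Lemma \ref{lem:step}). Expressions of this kind
are exactly what the textbook Mirror Descent inequality bounds, and we apply it
to the individual samples. In this way (ii) disappears, (iii) is replaced by
one use of the Azuma--Hoeffding inequality, and (i) is condensed to a paragraph.

The separate devices are not ours. Auxiliary Mirror Descent trajectories driven
by the noise come from \cite{NJLS,SMP}, and are used as described above in
\cite{RS,Pich}. Comparison with the exact prox-step appears in the analysis of
mini-batch methods by Ghadimi, Lan and Zhang \cite{GLZ}. Doubling a noise term
to gain a negative offset is familiar from learning theory \cite{LRS}. Our proof
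of Lemma \ref{lem:poly} shortens the polarization argument of
\cite[Lemma 4.1]{BN}. What we add is Lemma \ref{lem:step} and its use sample
by sample; we have not seen this analysis of SMP elsewhere. It relies on the
samples being bounded, as they are in \cite{BN}, and does not replace the
results of \cite{JN,SMP} on unbounded noise.

Sections \ref{sec:sit} and \ref{sec:rand} recall the problem, the algorithm and
the oracle. Section \ref{sec:compl} contains the estimates, ending with the main
theorem, and section \ref{sec:ill} illustrates what is gained over \cite{BN}.
All proofs are in the Appendix.

\section{Situation and Goals}\label{sec:sit}
\subsection{Problem Statement}
Let $X\subset E_x$ and $Y\subset E_y$ be nonempty convex compact sets in
Euclidean spaces, $Z=X\times Y$, $E=E_x\times E_y$, and let
\[
\phi(z)=\sum_{k=0}^d Q_k(z,\dots,z),\qquad z=(x,y)\in E,
\]
with $Q_k$ a symmetric $k$-linear form. We assume that on $Z$ the polynomial
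$\phi$ is convex in $x$ and concave in $y$. The inaccuracy of $(x,y)\in Z$ as a
solution to (SP) is
\[
\Gap(x,y)=\max_{y'\in Y}\phi(x,y')-\min_{x'\in X}\phi(x',y).
\]
With $D[\xi;\eta]=[\xi;-\eta]$, the vector field $F=[\phi'_x;-\phi'_y]$ of the
problem is given by
\begin{equation}\label{eq:F}
\la F(z),h\ra=\sum_{k=1}^d kQ_k(Dh,z,\dots,z),\qquad h\in E.
\end{equation}
For any $w_1,\dots,w_t\in Z$, the gradient inequalities in $x$ and in $y$,
followed by Jensen's inequality, give
\begin{equation}\label{eq:gap}
\Gap\Big(\frac1t\sum_{\tau=1}^t w_\tau\Big)\le
\max_{u\in Z}\frac1t\sum_{\tau=1}^t\la F(w_\tau),w_\tau-u\ra .
\end{equation}

\subsection{Background on Stochastic Mirror Prox}
A setup for SMP consists of a norm $\|\cdot\|$ on the linear span of $Z-Z$ and a
continuously differentiable \emph{distance-generating function} $\omega$ on
$Z$, strongly convex with modulus 1 w.r.t.\ this norm. The conjugate seminorm on
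$E$ is $\|\xi\|_*=\max\{\la\xi,h\ra:\|h\|\le1\}$. For $z,u\in Z$ and $\xi\in E$
put
\begin{gather*}
V_z(u)=\omega(u)-\omega(z)-\la\omega'(z),u-z\ra,\qquad
\Prox_z(\xi)=\argmin_{u\in Z}\,[\la\xi,u\ra+V_z(u)],\\
z_\omega=\argmin_Z\omega,\qquad
\Omega=\sqrt{2[\max\nolimits_Z\omega-\min\nolimits_Z\omega]}.
\end{gather*}
Strong convexity and the optimality of $z_\omega$ yield
\begin{equation}\label{eq:V}
V_z(u)\ge\tfrac12\|u-z\|^2,\qquad V_{z_\omega}(u)\le\tfrac12\Omega^2 .
\end{equation}
We shall use the three-point inequality \cite{CT}: if $v=\Prox_z(\xi)$, then
\begin{equation}\label{eq:three}
\la\xi,v-u\ra\le V_z(u)-V_z(v)-V_v(u)\qquad\forall u\in Z.
\end{equation}
Indeed, the right hand side equals $\la\omega'(v)-\omega'(z),u-v\ra$, so that
\eqref{eq:three} is just the optimality condition for $v$.

The $t$-step SMP with stepsize $\gamma>0$ starts at $z_1=z_\omega$, computes
\begin{equation}\label{eq:SMP}
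w_\tau=\Prox_{z_\tau}(\gamma g(z_\tau)),\qquad
z_{\tau+1}=\Prox_{z_\tau}(\gamma g(w_\tau)),\qquad \tau=1,\dots,t,
\end{equation}
and returns $z^t=(x^t,y^t)=\frac1t\sum_{\tau=1}^t w_\tau$. Here $g(\cdot)$ is the
answer of a stochastic oracle for $F$, which uses fresh randomness at each of
the $2t$ calls.

\section{Randomization}\label{sec:rand}
The oracle of \cite{BN} is built from probability distributions $P_z$ on $E$,
depending measurably on $z\in Z$, such that $P_z$ has mean $z$. A \emph{sample}
at $z$ is obtained by drawing $\zeta^1,\dots,\zeta^{d-1}$ independently from
$P_z$ and forming the vector $G=[G^x;G^y]\in E$ with
\begin{equation}\label{eq:G}
\la G,h\ra=\sum_{k=1}^d kQ_k(Dh,\zeta^1,\dots,\zeta^{k-1}),\qquad h\in E.
\end{equation}
By independence and multilinearity, $\bE\{G\}=F(z)$. Given positive integers
$k_x,k_y$, the oracle $\SO_{k_x,k_y}$, called at $z$, generates
$n=\max[k_x,k_y]$ independent samples $G_1,\dots,G_n$ and returns
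\begin{equation}\label{eq:g}
g(z)=\Big[\frac1{k_x}\sum_{j=1}^{k_x}G_j^x\,;\
\frac1{k_y}\sum_{j=1}^{k_y}G_j^y\Big].
\end{equation}

\section{Complexity Analysis}\label{sec:compl}
\subsection{Preliminaries}
\paragraph{Standing assumptions.} Let $\|\cdot\|_X$, $\|\cdot\|_Y$ be the norms
whose unit balls are $X^s=\frac12[X-X]$, $Y^s=\frac12[Y-Y]$, and let
$Z^s=\frac12[Z-Z]=X^s\times Y^s$. Our hypotheses are those of \cite{BN}.
\begin{quote}
\textbf{Assumption A.} \emph{The norm $\|\cdot\|$ has unit ball $Z^s$, and
$\omega(x,y)=\omega_X(x)+\omega_Y(y)$, where $\omega_X$, $\omega_Y$ are
distance-generating functions for $(X,\|\cdot\|_X)$, $(Y,\|\cdot\|_Y)$.}

\textbf{Assumption B.} \emph{There is $\rho\ge0$ such that every $P_z$ is
supported on $Z+2\rho Z^s$.}
\end{quote}
Thus $\|[\xi;\eta]\|_*=\|\xi\|_{X,*}+\|\eta\|_{Y,*}$, any two points of $Z$ are at
distance at most 2, and $\Omega^2=\Omega_X^2+\Omega_Y^2$, where $\Omega_X$,
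$\Omega_Y$ are defined from $\omega_X$, $\omega_Y$ as $\Omega$ is from $\omega$.

Put $\iota_X=0$ if $X$ is a single point and $\iota_X=1$ otherwise, and define
$\iota_Y$ likewise. If $\iota_X=1$, then $X$ has $\|\cdot\|_X$-diameter 2 and, as
in \eqref{eq:V}, lies in a ball of radius $\Omega_X$; so $\Omega_X\ge1$. The same
holds for $Y$, whence
\begin{equation}\label{eq:theta}
\theta:=\sqrt{\frac{\iota_X}{k_x}+\frac{\iota_Y}{k_y}}\ \le\
\vartheta:=\min\Big[1,\frac{\Omega_X}{\sqrt{k_x}}\Big]
+\min\Big[1,\frac{\Omega_Y}{\sqrt{k_y}}\Big].
\end{equation}

\paragraph{Scale factor.} Let $\widehat Z=\conv(\{0\}\cup Z)$,
$\widehat\phi(z)=\sum_{k=2}^dQ_k(z,\dots,z)$, and
\[
\bV=\max\nolimits_{\widehat Z}\widehat\phi-\min\nolimits_{\widehat Z}\widehat\phi .
\]
We assume that $\bV>0$ and that $Z$ is not a single point, since otherwise the
stepsize \eqref{eq:gamma} below is undefined. In particular, $\Omega\ge1$ and
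$\theta>0$. The next lemma is the only place where bounds on the forms $Q_k$ are
needed.

\begin{lemma}\label{lem:poly}
There is $C_0>0$, depending only on $d$, such that under Assumptions A, B, for
all $z,z'\in Z$ and every sample $G$ at $z$,
\begin{align*}
\|F(z)-F(z')\|_*&\le d^3C_0\bV\|z-z'\|,\\
\|G-F(z)\|_*&\le M:=2^dd^2C_0\bV(1+\rho)^{d-1}.
\end{align*}
\end{lemma}

\subsection{Efficiency Estimates}
We need two deterministic facts. The first is the standard Mirror Descent
inequality (see, e.g., \cite{NJLS}). By the \emph{trajectory from $v\in Z$ driven
by $\eta_1,\dots,\eta_N\in E$} we mean the sequence $v_1=v$,
$v_{j+1}=\Prox_{v_j}(\eta_j)$. Note that $v_j$ is determined by $v$ and
$\eta_1,\dots,\eta_{j-1}$.

\begin{lemma}\label{lem:md}
For every such trajectory and every $u\in Z$,
\[
\sum_{j=1}^N\la\eta_j,v_j-u\ra\le V_v(u)+\frac12\sum_{j=1}^N\|\eta_j\|_*^2 .
\]
\end{lemma}

The second describes one step of Mirror Prox with arbitrary errors
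$\alpha,\beta$. From now on, $\cL$ is a Lipschitz constant of $F$, that is,
$\|F(z)-F(z')\|_*\le\cL\|z-z'\|$ on $Z$.

\begin{lemma}\label{lem:step}
Let $0<\gamma\le1/(\sqrt3\cL)$, $z\in Z$, $\alpha,\beta\in E$, and
\[
p=\Prox_z(\gamma F(z)),\quad w=\Prox_z(\gamma F(z)+\alpha),\quad
z_+=\Prox_z(\gamma F(w)+\beta).
\]
Then for all $u\in Z$
\begin{equation}\label{eq:step}
\begin{split}
\gamma\la F(w),w-u\ra\le{}& V_z(u)-V_{z_+}(u)\\
&+\big[2\la\alpha,p-w\ra-V_p(w)\big]
+\big[\la\beta,u-z_+\ra-\tfrac12V_p(z_+)\big].
\end{split}
\end{equation}
\end{lemma}

The point $p$ is not computed by the algorithm. It is useful because it does not
depend on the errors, so that trajectories driven by the errors can be started
from it. Applying Lemma \ref{lem:md} to such trajectories gives the following.

\begin{proposition}\label{prop}
Let Assumptions A, B hold, let $0<\gamma\le1/(\sqrt3\cL)$, and put $s=M\theta$.
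The output of the $t$-step SMP with oracle $\SO_{k_x,k_y}$ satisfies, almost
surely,
\begin{equation}\label{eq:path}
\Gap(z^t)\le\frac{\Omega^2}{\gamma t}+\frac72\gamma s^2+\frac{S}{\gamma t},
\end{equation}
where $S$ is a real random variable such that $\bE\{S\}=0$ and
\begin{equation}\label{eq:tail}
\Prob\Big\{\frac{S}{\gamma t}>\frac{4\Lambda s}{\sqrt t}\Big\}
\le\exp\{-2\Lambda^2/5\}\qquad\forall\Lambda>0.
\end{equation}
\end{proposition}

Substituting the stepsize of \cite{BN}, we obtain the main result.

\begin{theorem}\label{thm}
Let Assumptions A, B hold and let $t\ge1$. Set
\[
\cL=C^{(2)}\bV,\qquad \sigma=C^{(3)}\bV(1+\rho)^{d-1}\vartheta,
\]
where $C^{(2)},C^{(3)}$ are any positive constants depending only on $d$ such that
$\cL$ is a Lipschitz constant of $F$ (every $C^{(2)}\ge d^3C_0$ qualifies). Apply
to {\rm (SP)} the $t$-step SMP with oracle $\SO_{k_x,k_y}$ and stepsize
\begin{equation}\label{eq:gamma}
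\gamma=\min\Big[\frac1{\sqrt3\cL},\ \frac{\Omega}{\sqrt7\sigma\sqrt t}\Big],
\qquad \Omega=\sqrt{\Omega_X^2+\Omega_Y^2}.
\end{equation}
Then, with $C$ depending only on $d$ and for all $\Lambda>0$,
\begin{align*}
(a)\quad&\bE\{\Gap(z^t)\}\le K(t):=
C\Big[\frac{\Omega^2}{t}+\frac{\Omega(1+\rho)^{d-1}\vartheta}{\sqrt t}\Big]\bV,\\
(b)\quad&\Prob\Big\{\Gap(z^t)>K(t)+
C\Lambda\frac{\Omega(1+\rho)^{d-1}\vartheta\bV}{\sqrt t}\Big\}
\le\exp\{-\Lambda^2/3\}.
\end{align*}
All this remains true if $\vartheta$ is replaced, in $\sigma$ and in $(a)$, $(b)$,
by the smaller quantity $\theta$ from \eqref{eq:theta}.
\end{theorem}

This contains \cite[Theorem 4.1]{BN}, where $C^{(2)},C^{(3)}$ are particular
constants of the above kind and the right hand side of $(b)$ is
$\exp\{-\Lambda^2/3\}+\exp\{-\Lambda t\}$.

\section{Illustration}\label{sec:ill}
Let $\rho=0$, $k_x=k_y=k$, and let us seek an expected duality gap $\nu\bV$,
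$0<\nu<1$, ignoring factors which depend only on $d$. With exact gradients, the
estimate for Mirror Prox calls for order of $\Omega^2/\nu$ steps. To keep this
step count, bound $(a)$ needs $\vartheta$ of order $\sqrt\nu$, and for small $\nu$
this means batches of order $\Omega^2/\nu$. Since $\theta\le\sqrt{2/k}$, the last
assertion of Theorem \ref{thm} shows that batches of order $1/\nu$ suffice. In
this regime the total number of samples drops from $\Omega^4/\nu^2$ to
$\Omega^2/\nu^2$.

\begin{thebibliography}{99}
\bibitem{Az} K. Azuma, Weighted sums of certain dependent random variables,
\emph{T\^ohoku Math. J.} 19 (1967), 357--367.
\bibitem{BN} A. Ben-Tal, A. Nemirovski, On solving large-scale polynomial convex
problems by randomized first-order algorithms, \emph{Math. Oper. Res.} 40 (2015),
474--494. Numbering as in arXiv:1210.6853.
\bibitem{CT} G. Chen, M. Teboulle, Convergence analysis of a proximal-like
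minimization algorithm using Bregman functions, \emph{SIAM J. Optim.} 3 (1993),
538--543.
\bibitem{DGSX} O. Dekel, R. Gilad-Bachrach, O. Shamir, L. Xiao, Optimal
distributed online prediction using mini-batches, \emph{J. Mach. Learn. Res.} 13
(2012), 165--202.
\bibitem{GLZ} S. Ghadimi, G. Lan, H. Zhang, Mini-batch stochastic approximation
methods for nonconvex stochastic composite optimization, \emph{Math. Program.}
155 (2016), 267--305.
\bibitem{GK} M. Grigoriadis, L. Khachiyan, A sublinear-time randomized
approximation algorithm for matrix games, \emph{Oper. Res. Lett.} 18 (1995),
53--58.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random
variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{JN} A. Juditsky, A. Nemirovski, Large deviations of vector-valued
martingales in 2-smooth normed spaces, arXiv:0809.0813.
\bibitem{SMP} A. Juditsky, A. Nemirovski, C. Tauvel, Solving variational
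inequalities with Stochastic Mirror-Prox algorithm, \emph{Stochastic Systems} 1
(2011), 17--58.
\bibitem{LRS} T. Liang, A. Rakhlin, K. Sridharan, Learning with square loss:
localization through offset Rademacher complexity, \emph{Proc. COLT} (2015).
\bibitem{DMP} A. Nemirovski, Prox-method with rate of convergence $O(1/t)$ for
variational inequalities with Lipschitz continuous monotone operators and smooth
convex-concave saddle point problems, \emph{SIAM J. Optim.} 15 (2004), 229--251.
\bibitem{NJLS} A. Nemirovski, A. Juditsky, G. Lan, A. Shapiro, Robust stochastic
approximation approach to stochastic programming, \emph{SIAM J. Optim.} 19
(2009), 1574--1609.
\bibitem{Pich} A. Pichugin, M. Pechin, A. Beznosikov, V. Novitskii, A. Gasnikov,
Method with batching for stochastic finite-sum variational inequalities in
non-Euclidean setting, arXiv:2408.06728.
\bibitem{RS} A. Rakhlin, K. Sridharan, On equivalence of martingale tail bounds
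and deterministic regret inequalities, arXiv:1510.03925.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:poly}}
\paragraph{1$^0$.} Let $2\le k\le d$ and $u^1,\dots,u^k\in Z$. The polynomial
$\widehat\phi(r_1u^1+\dots+r_ku^k)$ in $r\in\bR^k$ has degree at most $d$, and its
coefficient at $r_1\cdots r_k$ is $k!\,Q_k(u^1,\dots,u^k)$. On the simplex
$\{r\ge0,\ \sum_ir_i\le1\}$ its modulus is at most $\bV$, because
$\sum_ir_iu^i\in\widehat Z$ and $\widehat\phi(0)=0$. The maximum of the modulus
over this simplex is a norm on the finite-dimensional space of polynomials of
degree $\le d$ on $\bR^k$, and a coefficient is a linear functional on that space.
Hence, with $C_0$ depending only on $d$,
\begin{equation}\label{eq:Q}
|Q_k(u^1,\dots,u^k)|\le C_0\bV .
\end{equation}
By multilinearity, \eqref{eq:Q} extends to all
$u^1,\dots,u^k\in W:=\conv(Z\cup(-Z))$.

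\paragraph{2$^0$.} Let $h\in Z^s$. Then $Dh\in Z^s\subset W$; also $z,z'\in W$,
$z-z'\in\|z-z'\|W$, and $\zeta^i\in(1+2\rho)W$ by Assumption B. The terms with
$k=1$ cancel in both differences to be bounded. Changing $z$ to $z'$ in
\eqref{eq:F} one argument at a time, and then comparing \eqref{eq:G} with
\eqref{eq:F}, we get from \eqref{eq:Q}
\begin{align*}
\la F(z)-F(z'),h\ra&\le\sum_{k=2}^dk(k-1)C_0\bV\|z-z'\|\le d^3C_0\bV\|z-z'\|,\\
\la G-F(z),h\ra&\le\sum_{k=2}^dkC_0\bV\big[(1+2\rho)^{k-1}+1\big]\le M .
\end{align*}
It remains to maximize over $h\in Z^s$. \qed

\subsection{Proof of Lemma \ref{lem:md}}
By \eqref{eq:three} and \eqref{eq:V},
\[
\la\eta_j,v_j-u\ra\le V_{v_j}(u)-V_{v_{j+1}}(u)
+\la\eta_j,v_j-v_{j+1}\ra-\tfrac12\|v_j-v_{j+1}\|^2 .
\]
The last two terms add up to at most $\frac12\|\eta_j\|_*^2$. Now sum over $j$. \qed

\subsection{Proof of Lemma \ref{lem:step}}
Four instances of \eqref{eq:three} read
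\begin{align*}
\la\gamma F(w)+\beta,z_+-u\ra&\le V_z(u)-V_z(z_+)-V_{z_+}(u),\\
\la\gamma F(z),p-z_+\ra&\le V_z(z_+)-V_z(p)-V_p(z_+),\\
\la\gamma F(z)+\alpha,w-p\ra&\le V_z(p)-V_z(w)-V_w(p),\\
\la\gamma F(z),p-w\ra&\le V_z(w)-V_z(p)-V_p(w).
\end{align*}
The sum of the first three can be written as
\begin{equation}\label{eq:sum}
\begin{split}
\gamma\la F(w),w-u\ra\le{}& V_z(u)-V_{z_+}(u)+\la\alpha,p-w\ra+\la\beta,u-z_+\ra\\
&+\gamma\la F(w)-F(z),w-z_+\ra-V_z(w)-V_w(p)-V_p(z_+).
\end{split}
\end{equation}
Using $\gamma\cL\le1/\sqrt3$, then $(a+b)^2\le3a^2+\frac32b^2$, and then
\eqref{eq:V}, we have
\begin{align*}
\gamma\la F(w)-F(z),w-z_+\ra&\le\tfrac12\|w-z\|^2+\tfrac16\|w-z_+\|^2\\
&\le\tfrac12\|w-z\|^2+\tfrac12\|w-p\|^2+\tfrac14\|p-z_+\|^2\\
&\le V_z(w)+V_w(p)+\tfrac12V_p(z_+).
\end{align*}
So the second line of \eqref{eq:sum} is at most $-\frac12V_p(z_+)$. The last two of
the four inequalities add up to a relation implying
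$0\le\la\alpha,p-w\ra-V_p(w)$. Adding this to \eqref{eq:sum} gives
\eqref{eq:step}. \qed

\subsection{Proof of Proposition \ref{prop}}
\paragraph{1$^0$.} We split the errors into samples. Let $\lambda_j=1/k_x$ for
$j\le k_x$ and $\lambda_j=0$ otherwise, and define $\mu_j$ from $k_y$ in the same
way. Writing $G_j-F(z)=[\delta_j^x;\delta_j^y]$, we see from \eqref{eq:g} that
\[
g(z)-F(z)=\sum_{j=1}^ne_j,\qquad e_j=[\lambda_j\delta^x_j;\mu_j\delta^y_j].
\]
The $e_j$ have zero mean. Recall that
$\|\delta_j^x\|_{X,*}+\|\delta_j^y\|_{Y,*}\le M$ by Lemma \ref{lem:poly}, and that
the conjugate seminorm of a one-point set vanishes. Therefore
\begin{equation}\label{eq:m}
\|e_j\|_*\le m_j:=M\max[\iota_X\lambda_j,\iota_Y\mu_j],\qquad
\sum_{j=1}^nm_j^2\le M^2\theta^2=s^2 .
\end{equation}
Let $\alpha_{\tau j}$ and $\beta_{\tau j}$ be the vectors $\gamma e_j$ of the calls
at $z_\tau$ and at $w_\tau$, respectively. Step $\tau$ of \eqref{eq:SMP} is then the
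step of Lemma \ref{lem:step}, with $z=z_\tau$, $w=w_\tau$, $z_+=z_{\tau+1}$,
$\alpha=\sum_j\alpha_{\tau j}$, $\beta=\sum_j\beta_{\tau j}$ and
$p=p_\tau:=\Prox_{z_\tau}(\gamma F(z_\tau))$.

\paragraph{2$^0$.} Consider the following trajectories:
\begin{itemize}
\item $(a_{\tau j})_j$, from $p_\tau$, driven by
$2\alpha_{\tau1},\dots,2\alpha_{\tau n}$;
\item $(b_{\tau j})_j$, from $p_\tau$, driven by
$2\beta_{\tau1},\dots,2\beta_{\tau n}$;
\item $(c_{\tau j})_{\tau,j}$, from $z_1$, driven by all the vectors
$-\beta_{\tau j}$ in lexicographic order.
\end{itemize}
Lemma \ref{lem:md} holds for all points of $Z$ simultaneously, so we may apply it
to these trajectories at the points $w_\tau$, $z_{\tau+1}$ and $u\in Z$,
respectively. With \eqref{eq:m}, this gives
\begin{align*}
2\sum\nolimits_j\la\alpha_{\tau j},a_{\tau j}-w_\tau\ra-V_{p_\tau}(w_\tau)
&\le2\gamma^2s^2,\\
\sum\nolimits_j\la\beta_{\tau j},b_{\tau j}-z_{\tau+1}\ra
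-\tfrac12V_{p_\tau}(z_{\tau+1})&\le\gamma^2s^2,\\
\sum\nolimits_{\tau,j}\la\beta_{\tau j},u-c_{\tau j}\ra
&\le V_{z_1}(u)+\tfrac12t\gamma^2s^2 .
\end{align*}
Now sum \eqref{eq:step} over $\tau$, splitting
\begin{align*}
p_\tau-w_\tau&=(p_\tau-a_{\tau j})+(a_{\tau j}-w_\tau),\\
u-z_{\tau+1}&=(u-c_{\tau j})+(c_{\tau j}-b_{\tau j})+(b_{\tau j}-z_{\tau+1}).
\end{align*}
The terms $V_{z_\tau}(u)-V_{z_{\tau+1}}(u)$ telescope, and the three bounds above
leave
\begin{gather*}
\gamma\sum_{\tau=1}^t\la F(w_\tau),w_\tau-u\ra\le2V_{z_1}(u)+\tfrac72t\gamma^2s^2+S,\\
S:=\sum_{\tau,j}\Big[2\la\alpha_{\tau j},p_\tau-a_{\tau j}\ra
+\la\beta_{\tau j},c_{\tau j}-b_{\tau j}\ra\Big].
\end{gather*}
Since $S$ does not depend on $u$ and $2V_{z_1}(u)\le\Omega^2$, relation
\eqref{eq:gap} gives \eqref{eq:path}.

\paragraph{3$^0$.} Reveal the $2tn$ samples one at a time, in the order in which
they are generated. The points $z_\tau,p_\tau,a_{\tau j}$ are determined before the
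sample producing $\alpha_{\tau j}$ is revealed, and $w_\tau,b_{\tau j},c_{\tau j}$
before the one producing $\beta_{\tau j}$. Given the past, $\alpha_{\tau j}$ and
$\beta_{\tau j}$ have zero mean. Thus the $2tn$ summands of $S$, taken in this order,
are martingale differences, and $\bE\{S\}=0$.

The Azuma--Hoeffding inequality \cite{Az,Ho} states that real martingale
differences $\chi_i$ with deterministic bounds $|\chi_i|\le\ell_i$ satisfy
\[
\Prob\Big\{\sum\nolimits_i\chi_i>r\Big\}
\le\exp\Big\{-\frac{r^2}{2\sum_i\ell_i^2}\Big\}\qquad\forall r>0.
\]
As $Z$ has diameter 2, the two summands of $S$ with index $(\tau,j)$ are bounded in
modulus by $4\gamma m_j$ and $2\gamma m_j$, so that
$\sum_i\ell_i^2\le20t\gamma^2s^2$. The choice $r=4\Lambda\gamma s\sqrt t$ yields
\eqref{eq:tail}. \qed

\subsection{Proof of Theorem \ref{thm}}
By \eqref{eq:theta}, $s\le\kappa\sigma$ with $\kappa=2^dd^2C_0/C^{(3)}$, and this is
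also true when $\sigma$ is defined with $\theta$ in place of $\vartheta$. From
\eqref{eq:gamma} and $\Omega\ge1$,
\[
\frac{\Omega^2}{\gamma t}\le\frac{\sqrt3\cL\Omega^2}{t}
+\frac{\sqrt7\,\Omega\sigma}{\sqrt t},\qquad
\frac72\gamma s^2\le\frac{\sqrt7\kappa^2}{2}\cdot\frac{\Omega\sigma}{\sqrt t},\qquad
\frac{4\Lambda s}{\sqrt t}\le4\kappa\Lambda\frac{\Omega\sigma}{\sqrt t}.
\]
Take
$C=\max\big[\sqrt3\,C^{(2)},\ (\sqrt7+\frac{\sqrt7}2\kappa^2+4\kappa)C^{(3)}\big]$.
Then \eqref{eq:path} gives $\Gap(z^t)\le K(t)+S/(\gamma t)$. Assertion $(a)$ follows
from $\bE\{S\}=0$, and $(b)$ follows from \eqref{eq:tail}, since $2/5\ge1/3$. \qed

\end{document}
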